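\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathscr M_p}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}

\newcommand{\secA}{Curvature bounds}
\newcommand{\secB}{Global existence}
\newcommand{\secC}{Uniqueness and continuous dependence}
\newcommand{\secD}{Convergence to critical knots}
\newcommand{\secE}{Planar ropes become round}

\title{Tightening knots\\ under a bound on Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

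\begin{document}
\maketitle

\begin{abstract}
We study curve shortening among closed curves whose Menger curvature has $L^p$-norm at most one, where $3<p\le\infty$. For finite $p$ this is a bound on the classical integral Menger curvature. For $p=\infty$ it is a bound on thickness, and the flow is the tightening process used to compute ideal knots.

We prove that the problem is globally well posed. Every curve obeying the bound is the initial value of a unique solution, which exists for all times, depends continuously on the data, stays in its knot class, and accumulates only at critical knots.

For $p=\infty$, every planar curve becomes a round circle in finite time.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\emph{Let a knotted loop lose length as fast as it can. Left to itself, it may cut through its own strands. Now insist that the circles through three of its points never become too small, either on average or individually. Is there still a well-defined motion, and where does it lead?}

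Let $R(x,y,z)$ be the circumradius of three points in $\R^n$, $n\ge2$. Gonzalez and Maddocks~\cite{GM} suggested measuring the embeddedness of a closed curve $\g$ by its \emph{thickness} $\triangle(\g):=\inf R$, taken over all triples of distinct points on $\g$, or by its \emph{integral Menger curvature}
\[
 \M(\g):=\iiint_{\g^3}R^{-p}\dd s\dd s\dd s .
\]
Strzelecki, Szuma\'nska and von der Mosel~\cite{SSM} showed that $\M$ is self-repulsive and regularizing for $p>3$, and Blatt~\cite{B1} identified its energy space. Dohmen and Scholtes~\cite{DS} recently proved that circles are its only minimizers at fixed length.

One purpose of such functionals is to simplify an entangled curve by a flow which cannot change the knot type. This is the motivation given by Blatt and Reiter~\cite{BR}. As the Euler--Lagrange operator of $\M$ is both non-local and degenerate, they passed to modified energies, whose stationary points they proved to be smooth.

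The flows analyzed so far avoid the same difficulty. The $L^2$-theory concerns non-degenerate energies such as O'Hara's~\cite{B2}. For Menger-type energies one has used gradients with respect to the norm of the energy space, or added the bending energy as a leading term~\cite{KSSM,MSM,FSSM}. Computations, on the other hand, rely largely on flows of $L^2$-type. Hermes~\cite{He} implemented one for $\M$. Ideal knots, i.e., shortest knots of unit thickness, are approximated by shrinking a rope while keeping its thickness~\cite{Pi}; the program Ridgerunner~\cite{ACPR} does so by projecting the gradient of length onto the cone of permitted motions. The lack of an analytical foundation for these flows is pointed out in the introduction of~\cite{KSSM}.

In this article we supply such a foundation for the projected flow, both for thickness and for $\M$ in the whole range $p>3$. Let $\K$ be the set of regular embedded closed $C^1$-curves with
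\[
 \M(\g)\le1\quad\text{if }3<p<\infty,\qquad\qquad \triangle(\g)\ge1\quad\text{if }p=\infty .
\]
Every curve of finite energy, respectively positive thickness, can be scaled into $\K$. Put $X:=W^{2-2/p,p}$, which means $W^{2,\infty}$ for $p=\infty$. We write $L$, $T$ and $\kappa$ for length, unit tangent and curvature vector, and $\ip{\cdot,\cdot}_\g$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathrm ds)$.

A field $w\in X$ along the arc-length parametrization of $\g\in\K$ is \emph{admissible} if $\g+\eps w\in\K$ for all small $\eps>0$. A normal field $\xi\in L^2$ is a \emph{reaction force} if $\ip{\xi,w}_\g\le0$ for all admissible $w$. We call $\g$ \emph{critical} if $\delta L(\g;w)\ge0$ for all admissible $w$. The \emph{tightening flow} is
\begin{equation}\label{flow}\tag{$*$}
 V=\kappa-\xi,\qquad \xi\text{ a reaction force at }\g(t),
\end{equation}
where $V$ is the normal part of $\partial_t\g$. A \emph{solution} is a family
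\[
 \g\in C^0([0,\infty);C^1)\cap H^1_{\rm loc}([0,\infty);L^2),\qquad \g(t)\in\K,\qquad \kappa\in L^2_{\rm loc}([0,\infty);L^2),
\]
which satisfies \eqref{flow} for almost every $t$. Being continuous in $C^1$, it stays in its knot class. For finite $p$, equation \eqref{flow} reads
\[
 V=\kappa-\mu\nabla\M,\qquad \mu\ge0,\qquad \mu\,(1-\M)=0 .
\]

Our starting point is that curve shortening can press against the constraint only if the bending energy lies below a fixed threshold.

\begin{theorem}[\secA]\label{thm:A}
Let $\g\in\K$ have length at most $L_0$, and let $V\in L^2$ be a normal field with $\delta L(\g;w)+\ip{V,w}_\g\ge0$ for all admissible $w$. Then $\kappa\in L^2$, the field $\xi:=\kappa-V$ is a reaction force, and
\[
 \|\kappa\|\le C(1+\|V\|).
\]
If moreover $\xi\ne0$ and $\ip{\xi,\kappa}_\g\ge0$, then $\|\kappa\|\le C$. Here $C=C(n,p,L_0)$.
\end{theorem}

In Section~\ref{sec:one} we complement this by a one-sided estimate, which substitutes for the missing convexity of $\K$. Together they give

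\begin{theorem}[\secB]\label{thm:B}
Every $\g_0\in\K$ is the initial value of a solution. Every solution satisfies, for almost every $t$,
\[
 \ip{\xi,V}_\g=0,\qquad \tfrac{\mathrm d}{\mathrm dt}L=-\|V\|^2,\qquad \|\xi\|\le C(n,p,L(\g_0)).
\]
\end{theorem}

So the non-local, degenerate part of \eqref{flow} stays bounded in $L^2$, however rough the initial curve is. This leads to the main result of the article.

\begin{theorem}[\secC]\label{thm:C}
Solutions are unique up to reparametrization. They form a continuous semiflow on the space of unparametrized oriented curves in $\K$, endowed with the $C^1$-topology.
\end{theorem}

\begin{theorem}[\secD]\label{thm:D}
Let $\g$ be a solution and $t_k\to\infty$. Up to translations and reparametrizations, a subsequence of $\g(t_k)$ converges in $C^1$, and every such limit is a critical curve in the knot class of $\g_0$.

If no critical curve has length in $[a,b]$, then the inclusion of $\K\cap\{L\le a\}$ into $\K\cap\{L\le b\}$ is a homotopy equivalence.
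\end{theorem}

For finite $p$, critical curves are stationary points of $\M$ with respect to fixed length. For $p=\infty$, the second assertion is the deformation lemma of Morse theory for ropelength. In the plane we can determine the outcome of the flow, in analogy with Grayson's theorem~\cite{Gr}.

\begin{theorem}[\secE]\label{thm:E}
For $n=2$ and $p=\infty$, every solution reaches a unit circle in finite time and then remains there.
\end{theorem}

We do not prove that the whole trajectory converges in general, nor do we decide whether all unknots in $\R^3$ are tightened to circles. The unconstrained $L^2$-gradient flow of $\M$ is not covered either, since our bound on $\xi$ rests on the relation $\ip{\xi,V}_\g=0$.

Several of the tools have precedents. Minimizing movements for normal graphs were used by Blatt, Hopper and Vorderobermeier~\cite{BHV}, and curvature flow with a fixed obstacle was studied by Almeida, Chambolle and Novaga~\cite{ACN}. The uniqueness proof is modelled on the theory of monotone operators~\cite{Bre}, and the iteration in Section~\ref{sec:A} on that of Brasco and Lindgren~\cite{BL} for the fractional $p$-Laplacian. Multipliers for the thickness constraint go back to Schuricht and von der Mosel~\cite{SM} and to Cantarella, Fu, Kusner and Sullivan~\cite{CFKS}. The proof of Theorem~\ref{thm:E} adapts the Maxwell--Cremona lifting of Connelly, Demaine and Rote~\cite{CDR}; see also Pardon~\cite{Pa}.

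We use the following facts without further notice. The curves in $\K$ of length at most $L_0$ form a compact set in $C^1$, up to translations and reparametrizations. Their arc-length parametrizations are uniformly bi-Lipschitz and, up to translations, bounded in $X\subset C^{1,\alpha}$, where $\alpha:=1-3/p$. For finite $p$, the functional $\M$ is $C^1$ on the regular embeddings of class $X$, and it may be differentiated under the integral sign. See \cite[Thms.~1 and~3, Sects.~2 and~3]{BR} for finite $p$ and \cite{GMSM} for $p=\infty$.

Divided differences are denoted by $w[x,y]$ and $w[x,y,z]$, and $\|\cdot\|_r$ is the $L^r$-norm. Constants may depend on $n$, $p$ and a bound for the length.

\section{\secA}\label{sec:A}

For $p=\infty$ we have $|\kappa|\le1$ and Theorem~\ref{thm:A} is obvious. So let $p$ be finite.

We first compare the integrands $\Phi=R^{-p}$ of two curves $\g$ and $\tilde\g=\g+w$. A tilde refers to $\tilde\g$, and $D$ is the derivative at $\g$ in direction $w$. A triple of parameters is \emph{$r$-small} if it can be written as $x<y<z$ with $h:=z-x\le r$. For such a triple let
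\[
 a:=\g[x,y],\qquad b:=\g[y,z],\qquad Z:=\frac{2\,a\wedge b}{|a|\,|b|\,|\g[x,z]|},\qquad\text{so that}\quad\Phi=h^{-p}|Z|^p .
\]
We also put $d:=b-a$ and $\delta:=\tilde d-d=h\,w[x,y,z]$.

\begin{lemma}[Small triples]\label{lem:small}
Let $a,b,\tilde a,\tilde b$ lie within distance $\frac1{10}$ of a unit vector $e$. Let $\omega\ge|\tilde a-a|+|\tilde b-b|$ and $\varrho\ge0$ be such that $|\ip{e,\delta}|\le\frac1{10}|\delta|+\varrho$. Put
\[
 G:=h^{-p}(|Z|+|\tilde Z|)^{p-2}|\tilde Z-Z|^2,\qquad B:=h^{-p}|d|^{p-1}\omega\,(\varrho+\omega|d|).
\]
Then, for every $\eps>0$,
\begin{gather}
 |\delta|\le C\big(|\tilde Z-Z|+\varrho+\omega|d|\big),\label{delta}\\
 \tilde\Phi-\Phi-D\Phi\ge cG-CB,\qquad \omega|D\Phi|\le\eps G+C_\eps B.\label{taylor}
\end{gather}
\end{lemma}

\begin{proof}
We have $Z=u\wedge d$, where $u$ is a multiple of $a$ which depends smoothly on $(a,b)$, uniformly in $x,y,z$, and $|u|\ge1$. Hence
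\[
 \tilde Z-Z=\tilde u\wedge\delta+(\tilde u-u)\wedge d,\qquad DZ=u\wedge\delta+Du\wedge d .
\]
As $|\delta|\le|\tilde a\wedge\delta|+\frac15|\delta|+\varrho$, the first identity gives \eqref{delta}. It follows that
\[
 \omega|DZ|+|\tilde Z-Z-DZ|\le C\omega(|\delta|+\omega|d|)\le C\omega\big(|\tilde Z-Z|+\varrho+\omega|d|\big).
\]
We multiply by $h^{-p}|Z|^{p-1}$. By Young's inequality and $|Z|\le C|d|$, the result is at most $\eps G+C_\eps B$. Now \eqref{taylor} follows from the elementary inequality
\[
 |\tilde Z|^p-|Z|^p-p|Z|^{p-2}\ip{Z,\tilde Z-Z}\ge c(|Z|+|\tilde Z|)^{p-2}|\tilde Z-Z|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Large triples]\label{lem:large}
Let $\g,\tilde\g$ be uniformly bi-Lipschitz and $r,\eps>0$. The integral of
\[
 |\tilde\Phi-\Phi-D\Phi|+|D\Phi|\big(|w'(x)|+|w'(y)|+|w'(z)|\big)
\]
over all triples which are not $r$-small is at most $\eps\|w'\|^2+C_{r,\eps}\|w\|_\infty^2$.
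\end{lemma}

\begin{proof}
Let $x,y$ be the closest pair of the triple. Then $z$ has distance at least $r/2$ from both. Since $p>2$, the integrand $\Phi$ is a $C^2$-function of $\g[x,y]$, $\g(z)-\g(x)$ and $\g(z)-\g(y)$, and these range in a compact set of non-zero vectors. With $m:=|w[x,y]|+\|w\|_\infty$ we thus get $|D\Phi|\le C_rm$ and $|\tilde\Phi-\Phi-D\Phi|\le C_rm^2$. Separating the pairs with $|x-y|\le\lambda$ from the others shows $\iint m^2\le2\lambda C\|w'\|^2+C_\lambda\|w\|_\infty^2$ for every $\lambda>0$. The claim follows by Young's inequality.
\end{proof}

Now let $\g\in\K$ be parametrized by arc-length. We apply the lemmas to
\[
 w=w_\tau:=\g(\cdot+\tau)-\g,\qquad 0<|\tau|\le r_0 .
\]
Here $r_0$ is so small that $T$ oscillates by at most $\frac1{10}$ on intervals of length $8r_0$. Let $o_\ell(y)$ be the oscillation of $T$ on $[y-2\ell,y+2\ell]$. For $\theta\in[0,1]$ we put
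\[
 N_\theta:=\sup_\tau|\tau|^{-2\theta}\|w_\tau\|_X^p,\qquad K_\theta:=\sup_{\ell\le2r_0}\ell^{-2\theta}\int_0^\ell h^{1-p}\|o_h\|_p^p\dd h .
\]
We have $N_0\le C$, and Lemma~\ref{lem:besov} gives
\begin{equation}\label{KN}
 K_0\le C,\qquad K_\theta\le C_\theta(1+N_\theta)\quad(0<\theta<1),\qquad [T]_{C^{1-1/p}}^p\le C(1+N_1).
\end{equation}
Finally, $W:=h^{-p/2}|Z|^{p/2-1}Z$ is square integrable on the set of $r_0$-small triples. Let $\mathcal G(\tau)$ be the squared $L^2$-distance of $W$ from its translate by $(\tau,\tau,\tau)$. It is comparable to $\iiint G$. As $\sqrt{\mathcal G}$ is subadditive,
\[
 A:=\sup_\tau\tau^{-2}\mathcal G(\tau)=\lim_{\tau\to0}\tau^{-2}\mathcal G(\tau)\in[0,\infty].
\]

\begin{lemma}[Translations]\label{lem:shift}
For $\theta\in[0,1)$ and $\lambda:=\min\{2,2\theta+\alpha\}$,
\begin{align}
 -\delta\M(\g;w_\tau)&\ge c\,\mathcal G(\tau)+c\|w_\tau'\|^2-C(1+K_\theta)|\tau|^\lambda,\label{shift1}\\
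 \|w_\tau\|_X^p&\le C\mathcal G(\tau)+C(1+K_\theta)|\tau|^\lambda.\label{shift2}
\end{align}
\end{lemma}

\begin{proof}
Consider an $r_0$-small triple, and put
\[
 O:=o_h(y)+o_h(y+\tau),\qquad \Omega_\ell:=|\tau|\,\frac{o_{\ell\vee|\tau|}(y)}{\ell\vee|\tau|},\qquad \Omega:=\Omega_{y-x}+\Omega_{z-y},
\]
where $\vee$ denotes the maximum. We claim that, with $\ell=y-x$,
\[
 |\tilde a-a|\le\Omega_\ell,\qquad \big||\tilde a|^2-|a|^2\big|\le2\,O\,\Omega_\ell .
\]
If $\ell\ge|\tau|$, we integrate the derivatives under translation, which are
\[
 \frac{T(y)-T(x)}\ell\qquad\text{and}\qquad\frac{\ip{2a-T(x)-T(y),\,T(y)-T(x)}}\ell .
\]
If $\ell\le|\tau|$, we use that $a$ is the mean of $T$ over $[x,y]$, and that $1-|a|^2$ lies between zero and the squared oscillation of $T$ there. The same estimates hold for $b$. Since $|d|\le O$ and
\[
 \ip{\tilde a+\tilde b,\delta}=(|\tilde b|^2-|b|^2)-(|\tilde a|^2-|a|^2)-\ip{\tilde a-a+\tilde b-b,\,d},
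\]
Lemma~\ref{lem:small} applies with $e=T(y)$, $\omega=\Omega$ and $\varrho=3\,O\,\Omega$. All error terms will be bounded by
\[
 \mathcal B:=\iiint h^{-p}O^p\,\Omega^2 .
\]

We show $\mathcal B\le CK_\theta|\tau|^\lambda$. For $h\le|\tau|$ we have $\Omega\le C|\tau|^\alpha$, so this range contributes at most $CK_\theta|\tau|^{2\theta+2\alpha}$. For the rest, let $s:=1-2(1-\theta)/p$. As $o_\ell$ increases with $\ell$, we have $\|o_\ell\|_p\le CK_\theta^{1/p}\ell^s$. Therefore
\[
 \int O^p\Omega_\ell^2\dd y\le\|O\|_\infty^2\|O\|_p^{p-2}\|\Omega_\ell\|_p^2\le CK_\theta\,h^{2\alpha+s(p-2)}\,|\tau|^\lambda(\ell\vee|\tau|)^{2s-\lambda}.
\]
One checks that $2s-\lambda>-1$. Integration over $\ell\in(0,h)$ and $h\in(|\tau|,r_0)$ gives the bound
\[
 CK_\theta|\tau|^\lambda\int_0^{r_0}h^{2\theta+2\alpha-\lambda-1}\dd h\le CK_\theta|\tau|^\lambda .
\]

The two curves have the same energy, and $\ip{T,w_\tau'}=-\frac12|w_\tau'|^2$. With $E(x):=\iint\Phi\dd y\dd z$ we obtain
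\[
 -\delta\M(\g;w_\tau)=\iiint(\tilde\Phi-\Phi-D\Phi)+\tfrac32\int E\,|w_\tau'|^2 .
\]
The density $E(x)$ is positive, because $\g$ does not lie on a line, and it is lower semicontinuous in $(\g,x)$. By compactness, $E\ge c$. So \eqref{shift1} follows from Lemmas~\ref{lem:small} and~\ref{lem:large} and $\|w_\tau\|_\infty\le|\tau|$.

By \eqref{delta} and $\Omega\le C$ we have $\iiint|w_\tau[x,y,z]|^p\le C(\mathcal G(\tau)+\mathcal B)$. Lemma~\ref{lem:besov}\,(i) turns this into \eqref{shift2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\M(\g)<1$, every field is admissible. If $\M(\g)=1$, every field with $\delta\M(\g;w)<0$ is, and $\delta\M(\g;\g)=3-p\neq0$. In both cases there is $\mu\ge0$ with $\mu(1-\M(\g))=0$ and
\begin{equation}\label{EL}
 \delta L(\g;w)+\mu\,\delta\M(\g;w)+\ip{V,w}_\g=0\qquad\text{for all }w\in X .
\end{equation}
If $\mu=0$, then $\kappa=V$ and we are done. Let $\mu>0$. Testing with $\g-\g(0)$ shows $\mu\le C(1+\|V\|)$.

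Next we test with $w_\tau+w_{-\tau}$. The $L^2$-norm of this field is at most $|\tau|\,\|w_\tau'\|$, and its value under $\delta L$ is $-\|w_\tau'\|^2$. By \eqref{shift1},
\[
 \tfrac12\|w_\tau'\|^2+c\mu\,\mathcal G(\tau)\le\tfrac12\tau^2\|V\|^2+C\mu(1+K_\theta)|\tau|^\lambda .
\]
Thus, by \eqref{shift2}, finiteness of $K_\theta$ implies finiteness of $N_{\lambda/2}$. We start with $\theta=0$ and use \eqref{KN}. After finitely many steps we reach $\lambda=2$. Hence $A$, $N_1$ and $\|\kappa\|$ are finite, and $\mu\,\delta\M=\ip{\xi,\cdot}_\g$ with $\xi=\kappa-V$.

To make this quantitative, fix $\theta=1-\alpha/2$, so that $\lambda=2$. Then $N_\theta\le N_0^{1-\theta}N_1^\theta$, and \eqref{shift2} yields $N_1\le C(A+1+N_1^\theta)$. Consequently $N_1\le C(1+A)$ and $K_\theta\le C(1+A^\theta)$. We add \eqref{shift1} for $\tau$ and $-\tau$, multiply by $\mu\tau^{-2}$, and let $\tau\to0$. Since $\theta<1$, this gives
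\begin{equation}\label{bochner}
 \ip{\xi,\kappa}_\g\le\mu\big(C-cA-c\|\kappa\|^2\big).
\end{equation}
The last assertion of the theorem follows at once. Inserting \eqref{bochner} into $\|\kappa\|^2=\ip{V,\kappa}_\g+\ip{\xi,\kappa}_\g$ and using \eqref{KN}, we also get
\begin{equation}\label{holder}
 \|\kappa\|^2+\mu\big(1+[T]_{C^{1-1/p}}^p\big)\le C(1+\|V\|^2).\qedhere
\end{equation}
\end{proof}

\section{A one-sided estimate for reaction forces}\label{sec:one}

From now on $3<p\le\infty$. We fix a small number $\eta>0$ depending only on $n$ and $p$.

A \emph{chart} consists of a smooth embedded closed curve $\sigma$, parametrized by arc-length, and a number $\rho<\triangle(\sigma)$. With it we associate the set
\[
 \U:=\{f\in C^1\mid f\perp\sigma',\ \|f\|_\infty\le\rho,\ \|f'\|_\infty\le\eta,\ \sigma+f\in\K\}.
\]
We call $f$ \emph{interior} if both inequalities are strict, and \emph{central} if $\|f\|_\infty<\rho/2$ and $\|f'\|_\infty<\eta/2$.

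Every curve in $\K$ is central in some chart. Indeed, its mollification at scale $\rho$ has thickness at least $c\rho^{1-\alpha}$, and over it the curve is a graph with $\|f\|_\infty\le C\rho^{1+\alpha}$ and $\|f'\|_\infty\le C\rho^\alpha$. By compactness, finitely many charts and their translates suffice for all curves of bounded length. Constants may now depend on the chart.

The tangent of $\g=\sigma+f$ is $\g'=T\,(1-\ip{f,\sigma''})/\ip{T,\sigma'}$. Hence $\U$ is bounded in $X$ and compact in $C^1$, and the H\"older and $H^1$-norms of $\g'$ are controlled by those of $T$. By interpolation there is $\beta>0$ with
\begin{equation}\label{interp}
 \|g-f\|_{C^1}\le C\|g-f\|^\beta\qquad\text{for }f,g\in\U .
\end{equation}
The difference $w=g-f$ satisfies $\ip{w',\sigma'}=-\ip{w,\sigma''}$, so $|\ip{T,w'}|\le2\eta|w'|+C|w|$. For small $\eta$ this implies
\begin{equation}\label{length}
\begin{split}
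 |\g'+w'|-|\g'|-\ip{T,w'}&\ge\tfrac14|w'|^2-C|w|^2,\\
 \big||\g'+w'|-|\g'|\big|&\le4\eta|w'|+C|w| .
\end{split}
\end{equation}

\begin{proposition}[One-sided estimate]\label{prop:one}
For every chart and all $\Lambda,\eps>0$ there is a constant $C$ with the following property. Let $f,g\in\U$, let $\g=\sigma+f$ have curvature in $L^2$, and let $\xi$ be a reaction force at $\g$ with $\|\kappa-\xi\|\le\Lambda$. Then
\[
 \ip{\xi,g-f}_\g\le\eps\|(g-f)'\|^2+C\|g-f\|^2 .
\]
\end{proposition}

Let $w:=g-f$ and $\tilde\g:=\g+w$. Since $\|w\|_\infty^2\le\eps\|w'\|^2+C_\eps\|w\|^2$, we may allow $\|w\|_\infty^2$ on the right-hand side.

\begin{proof}[Proof of Proposition~\ref{prop:one} for finite $p$]
By \eqref{EL} we have $\ip{\xi,w}_\g=\mu\,\delta\M(\g;w)$. We may assume $\mu>0$, so $\M(\tilde\g)\le1=\M(\g)$. By \eqref{holder}, the number $H:=1+[\g']_{C^{1-1/p}}$ satisfies $\mu H^p\le C_\Lambda$.

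With $J:=|\g'(x)||\g'(y)||\g'(z)|$, the quantity $\M(\tilde\g)-\M(\g)-\delta\M(\g;w)$ is the integral of
\[
 (\tilde\Phi-\Phi-D\Phi)\,\tilde J+D\Phi\,(\tilde J-J)+\Phi\,(\tilde J-J-DJ).
\]
Expand the product $\tilde J$ and use \eqref{length}. For small $\eta$ the mixed terms are absorbed by the squares $|w'|^2$, so $\tilde J-J-DJ\ge-C\|w\|_\infty^2$. This takes care of the last summand.

For the first two, consider $r$-small triples, with $r$ so small that Lemma~\ref{lem:small} applies with $e=\sigma'(z)$. We choose
\[
 \omega:=|w[x,y]|+|w[y,z]|+|w'(x)|+|w'(y)|+|w'(z)|,
\]
so that $|\tilde J-J|\le C\omega$. The Leibniz rule for $\ip{w,\sigma'}=0$ reads
\[
 \ip{w[x,y,z],\sigma'(z)}+\ip{w[x,y],\sigma'[y,z]}+\ip{w(x),\sigma'[x,y,z]}=0 .
\]
So we can take $\varrho=Ch(\omega+\|w\|_\infty)$. As $|d|\le Hh^{1-1/p}$, the two summands together are bounded below by
\[
 -CB\ge-CH^ph^{-1}(\omega^2+\|w\|_\infty^2).
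\]
The integral of this over the $r$-small triples is at least $-CrH^p(\|w'\|^2+\|w\|_\infty^2)$. The remaining triples are covered by Lemma~\ref{lem:large}. Altogether, for every $\eps'>0$,
\[
 \delta\M(\g;w)\le(CrH^p+\eps')\big(\|w'\|^2+\|w\|_\infty^2\big)+C_{r,\eps'}\|w\|_\infty^2 .
\]
We multiply by $\mu$ and choose $r$ and $\eps'$ small in terms of $\Lambda$ and $\eps$.
\end{proof}

We turn to $p=\infty$. A closed $C^{1,1}$-curve has thickness at least one if and only if $|\kappa|\le1$ and any two points at intrinsic distance at least $\pi$ are at least $2$ apart; see \cite{LSDR,CKS,CFKS}. In that case $L\ge2\pi$, and the open normal discs of radius one are disjoint. By Schur's comparison theorem, an arc of length $\ell\le\pi$ has a chord of length at least $2\sin(\ell/2)$, with equality only for arcs of unit circles.

Let $\g\in\K$ be parametrized by arc-length, and let $\psi(\ell):=2\sin(\min\{\ell,\pi\}/2)$. For a curve $\tilde\g$ on the same domain put
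\[
 g_1(\tilde\g):=\tfrac12(|\tilde\kappa|^2-1),\qquad g_2(\tilde\g)(x,y):=\psi(\tilde\ell)+\psi(\tilde L-\tilde\ell)-2-|\tilde\g(x)-\tilde\g(y)| .
\]
Here $\tilde\ell$ is the length of the arc from $x$ to $y$, and $(x,y)$ ranges over the compact set $\Pi$ of pairs at parameter distance at least one. The map $\mathbf g=(g_1,g_2)$ is $C^1$ from a neighborhood of $\g$ in $W^{2,\infty}$ to $L^\infty\times C^0(\Pi)$. It is non-positive on $\K$, and near $\g$ this characterizes $\K$. We have
\[
 Dg_1=\ip{\kappa,w''}-2|\kappa|^2\ip{T,w'} .
\]

\begin{lemma}[Multipliers]\label{lem:mult}
Let $\xi$ be a reaction force at $\g$. There are a function $\phi\ge0$, with $|\kappa|=1$ almost everywhere on $\{\phi>0\}$, and a measure $\nu\ge0$ on $\{g_2(\g)=0\}$, such that
\begin{equation}\label{balance}
 \ip{\xi,w}_\g=\int\phi\,Dg_1\dd s+\int Dg_2\dd\nu\qquad\text{for all }w\in W^{2,\infty}.
\end{equation}
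Moreover $\|\phi\kappa\|_{W^{1,\infty}}+\|\phi\|_{W^{1,\infty}}+\nu(\Pi)\le C\|\xi\|$.
\end{lemma}

\begin{proof}
A field $w$ with $\mathbf g(\g)+D\mathbf g\le-c$ for some $c>0$ is admissible. The dilation $w=\frac12(\g-\g(0))$ is such a field, with a uniform $c$, because $\psi'(\ell)\ell-\psi(\ell)\le-c$ for $\ell\ge1$. So $w=0$ maximizes $\ip{\xi,w}_\g$ on the convex set $\{w\mid\mathbf g(\g)+D\mathbf g\le0\}$, and Slater's condition holds.

The Kuhn--Tucker theorem \cite[\S8.3]{Lu} provides a positive functional $\lambda$ on $L^\infty$ and a measure $\nu\ge0$ with
\[
 \ip{\xi,w}_\g=\lambda(Dg_1)+\nu(Dg_2),\qquad \lambda(g_1(\g))=\nu(g_2(\g))=0 .
\]
Inserting the dilation gives $\lambda(1)+\nu(\Pi)\le C\|\xi\|$. Consequently
\[
 |\lambda(\ip{\kappa,w''})|\le C\|\xi\|\,\|w\|_{C^1}.
\]
Any $u\in L^\infty$ is its mean value plus some $w''$ with $\|w\|_{C^1}\le C\|u\|_1$. Hence $\lambda(\ip{\kappa,u})=\int\ip{m,u}$ for a field $m$ with $\|m\|_\infty\le C\|\xi\|$.

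By positivity, $\lambda(v(1-|\kappa|^2))=0$ for all bounded $v$. Thus $\lambda(v)=\int\phi\,v$ with $\phi:=\ip{m,\kappa}$. It follows that $\phi\ge0$, that $|\kappa|=1$ on $\{\phi>0\}$, and that $m=\phi\kappa$ and $\phi=|m|$. This proves \eqref{balance}. From \eqref{balance} we now read off $|\int\ip{m,w''}|\le C\|\xi\|\,\|w'\|_1$. So $m$, and with it $\phi$, is Lipschitz continuous with the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one} for $p=\infty$]
We pass to the arc-length parameter of $\g$. This change of variables is bounded in $W^{2,\infty}$, and $\|w''\|_\infty\le C$. The curvature of $\tilde\g$ is $\tilde\kappa=|v|^{-2}P_v(\kappa+w'')$, where $v=T+w'$ and $P_v$ is the orthogonal projection onto $v^\perp$. Since $w\perp\sigma'$, we have $|\ip{w'',\sigma'}|\le C(|w|+|w'|)$. Therefore
\[
 |w''|\le C(|\tilde\kappa-\kappa|+|w'|+|w|),\qquad |\tilde\kappa-\kappa-D\kappa|\le C|w'|(|w'|+|w''|).
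\]
Where $\phi>0$ we have $0\ge|\tilde\kappa|^2-1=2\ip{\kappa,\tilde\kappa-\kappa}+|\tilde\kappa-\kappa|^2$, and so
\[
 Dg_1=\ip{\kappa,D\kappa}\le-c|w''|^2+C(|w'|^2+|w|^2).
\]
Integration by parts gives $\int\phi|w'|^2=-\int\phi\ip{w,w''}-\int\phi'\ip{w,w'}$. With Young's inequality we conclude
\[
 \int\phi\,Dg_1\le\|\xi\|\big(\eps\|w'\|^2+C_\eps\|w\|^2\big).
\]

For the length of any arc we have $\tilde\ell-\ell\ge D\ell$. Also
\[
 |\tilde\ell-\ell|\le|D\ell|+C\|w'\|^2\le C\|w\|_\infty,
\]
after integrating both terms by parts. As $\psi$ is non-decreasing and $C^{1,1}$, this implies $g_2(\tilde\g)\ge g_2(\g)+Dg_2-C\|w\|_\infty^2$. On the support of $\nu$ we have $g_2(\tilde\g)\le0=g_2(\g)$, hence $Dg_2\le C\|w\|_\infty^2$. Since $\|\xi\|\le C+\Lambda$, the claim follows from \eqref{balance}.
\end{proof}

Conversely, an estimate of this kind characterizes reaction forces. Let $f$ be interior, let $w$ be admissible at $\g=\sigma+f$, and write $\g+\eps w$ as a graph $\sigma+f_\eps$. The change of parameter involved is $\mathrm{id}+O(\eps)$ in $C^1$. Thus
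\begin{equation}\label{expand}
 f_\eps=f+\eps\,Q_fw+o(\eps)\ \text{ uniformly},\qquad Q_fw:=w-\frac{\ip{w,\sigma'}}{\ip{\g',\sigma'}}\,\g' .
\end{equation}
If $f\in H^2$, then in addition $\|f_\eps-f\|_{H^1}=O(\eps)$. As $Q_fw-w$ is tangential, we obtain

\begin{lemma}[Converse]\label{lem:conv}
Let $f\in H^2$ be interior, and let $\xi\in L^2$ be a normal field along $\g=\sigma+f$. If $\ip{\xi,g-f}_\g\le C\|g-f\|_{H^1}^2$ for all $g\in\U$, then $\xi$ is a reaction force.
\end{lemma}

\section{\secB}

We first note that the notion of solution does not depend on the parametrization. Let a solution $\g(t)$ lie in a chart, and let $\chi(t,x)$ be the parameter of the point of $\sigma$ nearest to $\g(t,x)$. The graph $\sigma+f=\g\circ\chi^{-1}$ satisfies
\[
 \dot f=\Big(\partial_t\g-\frac{\partial_t\chi}{\chi'}\g'\Big)\circ\chi^{-1}.
\]
This is clear after mollifying $\g$ in time, and it persists in the limit. So $f\in C^0(C^1)\cap H^1(L^2)\cap L^2(H^2)$, and the normal velocity is unchanged.

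Put $\Gamma_f:=|\g'|P_{\g'}$, where now $\g=\sigma+f$. This symmetric matrix is uniformly positive on $\sigma'^\perp$. Equation \eqref{flow} becomes
\begin{equation}\label{weak}
 \int\ip{\Gamma_f\dot f,w}\dd x+\int\ip{T,w'}\dd x+\ip{\xi,w}_\g=0\qquad\text{for all }w\in H^1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The scheme.} Let $\g_0=\sigma+f_0$ be central. For a time step $\tau>0$ let $f_k$ minimize
\[
 L(\sigma+f)+\frac1{2\tau}\int\ip{\Gamma_{f_{k-1}}(f-f_{k-1}),f-f_{k-1}}\dd x
\]
over the compact set $\U$. The lengths decrease, and the quotients $v_k:=(f_k-f_{k-1})/\tau$ satisfy $\sum_k\tau\|v_k\|^2\le C$. By \eqref{interp}, the $f_k$ stay uniformly interior for $k\tau\le2t_0$, where $t_0>0$ depends only on the chart.

By \eqref{expand}, the curve $\g_k=\sigma+f_k$ satisfies the hypothesis of Theorem~\ref{thm:A} with the normal field
\[
 V_k:=|\g_k'|^{-1}Q_{f_k}^{*}\Gamma_{f_{k-1}}v_k .
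\]
Hence $\xi_k:=\kappa_k-V_k$ is a reaction force, and $\sum_k\tau(\|f_k\|_{H^2}^2+\|\xi_k\|^2)\le C$.

\emph{The limit.} We mark piecewise constant interpolants by a superscript $\tau$. Along a sequence $\tau\to0$, the $f^\tau$ converge in $C^1$, uniformly on $[0,t_0]$, to some $f\in C^0(C^1)\cap H^1(L^2)\cap L^2(H^2)$ with values in $\U$. Furthermore $v^\tau\to\dot f$, $\kappa^\tau\to\kappa$ and $\xi^\tau\to\xi$ weakly in $L^2(L^2)$. As $Q_f^*\Gamma_f=\Gamma_f$, we get $P_{\g'}\dot f=\kappa-\xi$.

It remains to see that $\xi(t)$ is a reaction force. For $\Lambda\in\mathbb N$ let $\xi^\tau_\Lambda$ equal $\xi^\tau$ when $\|V^\tau\|\le\Lambda$, and zero otherwise. We may assume that it converges weakly to a normal field $\xi_\Lambda$. Proposition~\ref{prop:one} passes to the limit for each fixed $g\in\U$, and $\U$ is separable in $C^1$. So $\xi_\Lambda(t)$ is a reaction force for almost every $t$, by Lemma~\ref{lem:conv}. Chebyshev's inequality gives $\|\xi-\xi_\Lambda\|_{L^1(L^2)}\le C/\Lambda$. Since reaction forces form a closed cone, the claim follows.

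The length has not increased, and finitely many charts suffice. So we can restart with a uniform $t_0$. Reparametrizing each piece by a fixed diffeomorphism, we obtain a solution on $[0,\infty)$.

\emph{Properties of solutions.} Consider any solution in a chart. At almost every time $t$, the map $f$ is differentiable in $L^2$, and $t$ is a Lebesgue point of $f$ in $H^2$. Then there are $t_j\to t$, from either side, such that $w_j:=f(t_j)-f(t)$ tends to zero in $H^2$. By Proposition~\ref{prop:one},
\[
 \ip{\xi,w_j}_\g\le\|w_j\|\,\|w_j''\|+C\|w_j\|^2=o(|t_j-t|).
\]
Thus $\ip{\xi,V}_\g=\ip{\xi,\dot f}_\g=0$. The chain rule in $H^1(L^2)\cap L^2(H^2)$ gives $\frac{\mathrm d}{\mathrm dt}L=-\ip{\kappa,V}_\g=-\|V\|^2$.

Moreover $\ip{\xi,\kappa}_\g=\|\xi\|^2\ge0$. By Theorem~\ref{thm:A}, for almost every $t$,
\begin{equation}\label{dich}
 \text{either}\quad\xi=0\qquad\text{or}\qquad\|V\|^2+\|\xi\|^2=\|\kappa\|^2\le C .\qedhere
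\end{equation}
\end{proof}

\section{\secC}

By \eqref{interp} and the formula for $\frac{\mathrm d}{\mathrm dt}L$, a solution starting at a central curve stays in the chart for a time $t_0\le1$ which depends only on the chart. On this time interval we use the space
\[
 Y:=L^4_t(L^2_x)+L^3_t(L^3_x).
\]

\begin{lemma}[Higher integrability]\label{lem:Y}
We have $\|f''\|_Y\le C$.
\end{lemma}

\begin{proof}
By \eqref{flow}, $\dot f-|\g'|^{-2}\g''=-\xi+\zeta T$ for some function $\zeta$. Take the scalar product with $\sigma'$. As $\dot f\perp\sigma'$ and $\ip{\g'',\sigma'}=-2\ip{f',\sigma''}-\ip{f,\sigma'''}$, we find $|\zeta|\le C(1+|\xi|)$. Hence
\begin{equation}\label{heat}
 \dot f-f''=(|\g'|^{-2}-1)f''+F,\qquad |F|\le C(1+|\xi|).
\end{equation}
By \eqref{dich}, $F$ is bounded in $L^\infty_t(L^2_x)\subset Y$.

We use maximal regularity for the heat equation on a circle~\cite{HP}. Let $S$ map a right-hand side to the second derivative of the solution with zero initial value. Then $S$ is bounded on $L^q_t(L^r_x)$ for $1<q,r<\infty$, independently of the lengths of the circle and of the time interval. The solution $u$ of the homogeneous equation with $u(0)=f(0)\in X\subset W^{4/3,3}$ has $u''$ bounded in $L^3_t(L^3_x)$. Now
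\[
 f''=u''+SF+S\big((|\g'|^{-2}-1)f''\big).
\]
For small $\eta$, the last operator is a contraction both on $L^2(L^2)$ and on its subspace $Y$. So the unique fixed point in $L^2(L^2)$ lies in $Y$ and obeys the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f_1,f_2$ be solutions with central initial values in the same chart, and let $w:=f_1-f_2$. We test \eqref{weak} with $w$ and subtract:
\[
 \int\ip{\Gamma_{f_1}\dot f_1-\Gamma_{f_2}\dot f_2,w}+\int\ip{T_1-T_2,w'}=\ip{\xi_1,f_2-f_1}_{\g_1}+\ip{\xi_2,f_1-f_2}_{\g_2}.
\]
By \eqref{length}, the second term on the left is at least $\frac12\|w'\|^2-C\|w\|^2$. By \eqref{dich} and Proposition~\ref{prop:one}, the right-hand side is at most $\frac14\|w'\|^2+C\|w\|^2$, with $C$ independent of time.

In the first term we use $|\Gamma_{f_1}-\Gamma_{f_2}|\le C|w'|$. Furthermore, with $I(t):=\int\ip{\Gamma_{f_1}w,w}\dd x$,
\[
 \Big|\dot I-2\int\ip{\Gamma_{f_1}\dot w,w}\Big|\le C\int|\dot f_1|\big(|\g_1''|\,|w|^2+|w|\,|w'|\big).
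\]
For families which are smooth in time, this follows by integrating the term containing $\dot f_1'$ by parts in $x$. The general case follows by mollification in time.

Let $q:=1+|f_1''|+|f_2''|+|\xi_1|+|\xi_2|$. Then $|\dot f_i|\le Cq$ by \eqref{heat}, and we arrive at
\[
 \dot I+\tfrac14\|w'\|^2\le C\int q^2|w|^2 .
\]
By Lemma~\ref{lem:Y} we can write $q=q_1+q_2$ with $q_1$ bounded in $L^4_t(L^2_x)$ and $q_2$ bounded in $L^3_t(L^3_x)$. The Gagliardo--Nirenberg inequalities give
\begin{align*}
 \int q^2|w|^2&\le C\|q_1\|_2^2\,\|w\|\,\|w\|_{H^1}+C\|q_2\|_3^2\,\|w\|^{4/3}\|w\|_{H^1}^{2/3}\\
 &\le\eps\|w'\|^2+C_\eps\big(1+\|q_1\|_2^4+\|q_2\|_3^3\big)\|w\|^2 .
\end{align*}
Since $I$ is comparable to $\|w\|^2$, Gr\"onwall's lemma yields
\[
 \|f_1(t)-f_2(t)\|\le C\|f_1(0)-f_2(0)\|\qquad\text{for }0\le t\le t_0 .
\]
Together with \eqref{interp}, this proves uniqueness and continuous dependence on $[0,t_0]$. Iteration gives both on every bounded time interval.
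\end{proof}

\section{\secD}

\begin{lemma}[Limits of slow curves]\label{lem:slow}
Let $\g_k\in\K$ converge in $C^1$ to $\g\in\K$. If there are reaction forces $\xi_k$ at $\g_k$ with $\|\kappa_k-\xi_k\|\to0$, then $\g$ is critical.
\end{lemma}

\begin{proof}
We work in a chart in which $\g$ is central. By Theorem~\ref{thm:A} the graphs are bounded in $H^2$. So $\kappa_k$ and $\xi_k$ converge weakly to $\kappa$. Proposition~\ref{prop:one} passes to the limit, and $\kappa$ is a reaction force by Lemma~\ref{lem:conv}. This means that $\g$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A convergent subsequence exists by compactness. Its limit $\g_\infty$ lies in $\K$, and it has the knot type of $\g_0$ because the convergence is in $C^1$.

As $\int_0^\infty\|V\|^2\le L(\g_0)$, we have $\int_{t_k}^{t_k+1}\|V\|^2\to0$. By \eqref{interp}, the translated curves $\g(t)$ converge to $\g_\infty$ uniformly for $t\in[t_k,t_k+1]$. Choose times in these intervals at which \eqref{flow} holds and $\|V\|\to0$. Lemma~\ref{lem:slow} shows that $\g_\infty$ is critical.

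Suppose that no critical curve has length in $[a,b]$. By compactness and Lemma~\ref{lem:slow}, there is $c>0$ such that $\|V\|^2\ge c$ at almost all times with $L\in[a,b]$, for all solutions. The flow preserves both sublevel sets, and after time $(b-a)/c$ it has mapped the larger one into the smaller one. By Theorem~\ref{thm:C}, this map is a homotopy inverse of the inclusion.
\end{proof}

\section{\secE}

In this section $n=2$ and $p=\infty$. Combining \eqref{length} with Proposition~\ref{prop:one}, we see that
\begin{equation}\label{slope}
 L(\sigma+f)-L(\sigma+g)\le C\|\kappa-\xi\|\,\|g-f\|+C\|g-f\|^2
\end{equation}
whenever $f,g\in\U$ and $\xi$ is a reaction force at $\sigma+f$ with $\|\kappa-\xi\|$ bounded.

\begin{proposition}[Planar critical curves]\label{prop:plane}
Unit circles are the only critical curves in the plane.
\end{proposition}

\begin{proof}
Let $\g$ be critical and positively oriented, let $N$ be its inner normal, and write $\kappa=kN$. Lemma~\ref{lem:mult} with $\xi=\kappa$ gives multipliers $\phi$ and $\nu$, not both zero.

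\emph{The balance of moments.} We test \eqref{balance} with the fields given by $w'=\vartheta N$, where $\vartheta$ is smooth and $\int\vartheta N=0$. They preserve arc-length to first order. So the left-hand side vanishes, and
\[
 Dg_1=k\vartheta',\qquad Dg_2=-\int_x^y\vartheta\,\ip{e,N}\dd s,\qquad e:=\frac{\g(y)-\g(x)}{|\g(y)-\g(x)|}.
\]
If a pair in the support of $\nu$ bounds an arc of length less than $\pi$, this arc lies on a unit circle. Then $Dg_2=\int k\vartheta'\,h$ along the arc, where $h\ge0$ is the distance from the chord. We absorb all these terms into $\phi$. The properties of $\phi$ are kept, and $m:=\phi k$ is continuous.

Each remaining pair maximizes $g_2(\g)$ at a point where both terms $\psi'$ vanish. It therefore spans a segment $S$ of length two which is normal to $\g$ at both ends. We call $S$ a \emph{strut}. It lies either in the inner or in the outer domain of $\g$, and it cuts this domain into two parts.

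\emph{The lifting.} For each strut we choose a bounded one of the two parts. We label the ends so that this part is bounded by $S$ and the arc from $x$ to $y$. Let
\[
 u_S(z):=\ip{z-\g(x),T(x)}
\]
on the chosen part, and $u_S:=0$ on the other part. This function is locally convex in its domain. Integrating with respect to $\nu$, we obtain locally convex functions $u_{\rm in}$ and $u_{\rm out}$ on the inner and the outer domain. They are continuous up to $\g$, and $u_{\rm out}$ vanishes outside the convex hull of $\g$.

Let $a,b$ be their values along $\g$, and let $a_N,b_N$ be their normal derivatives, each taken into the respective domain. The derivative of $u_S\circ\g$ jumps by $+1$ at both ends of $S$. Hence
\begin{equation}\label{ab}
 a''=k\,a_N+\nu_{\rm in},\qquad b''=-k\,b_N+\nu_{\rm out},
\end{equation}
where the measures $\nu_{\rm in},\nu_{\rm out}\ge0$ record the endpoints of the inner and the outer struts.

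We have $e=N(x)$ for an inner strut and $e=-N(x)$ for an outer one. So $Dg_2=\mp\int\vartheta\,(u_S\circ\g)'$, and \eqref{balance} becomes
\[
 \int\vartheta\,(m+a-b)'\dd s=0\qquad\text{whenever}\quad\int\vartheta N=0 .
\]
Thus $m+a-b$ is the restriction of an affine function to $\g$. We subtract this function from $u_{\rm in}$, which does not affect \eqref{ab}. Then
\[
 b-a=m=\phi k .
\]

\emph{The maximum principle.} Let $M\ge0$ be the larger of the maxima of $u_{\rm in}$ and $u_{\rm out}$, and let $U:=\max\{a,b\}$. The normal segments of length one lie in the respective domains. So convexity gives $a+a_N\le M$ and $b+b_N\le M$.

By \eqref{ab}, the functions $a$, $b$ and $U$ are semiconvex, so the singular part of $U''$ is non-negative. Almost everywhere on $\{k\ge0\}$ we have $U=b$ and
\[
 U''=b''\ge-k\,b_N\ge-(M-U).
\]
On $\{k\le0\}$ the same holds with $a$ in place of $b$. Hence $v:=M-U\ge0$ satisfies $v''\le v$ in the sense of distributions. If it vanishes somewhere, it vanishes identically.

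Suppose that $M>0$. By local convexity, $M$ is attained on $\g$, so $U\equiv M$. At a point of $\g$ on the boundary of the convex hull we have $b=0$, hence $a=M$ and $m<0$. Then $k=-1$ near this point, which is impossible. So $M=0$.

A locally convex function with an interior maximum is constant on its domain. Therefore $u_{\rm out}\equiv0$, and $m=-a\ge0$. If also $u_{\rm in}\equiv0$, then $\phi=0$, and $\nu=0$ by \eqref{ab}, a contradiction. So $u_{\rm in}<0$ in the inner domain, and $a_N<0$ wherever $a=0$. Almost everywhere on $\{a=0\}$ we get $0=a''\ge k\,a_N$, that is, $k\ge0$. On $\{a<0\}$ we have $k=1$. Thus $\g$ is convex.

\emph{Convex curves.} Now $\g$ bounds a Minkowski sum $Q+\overline{B_1}$, where $Q$ is compact and convex. The boundary of $(1-\eps)Q+\overline{B_1}$ belongs to $\K$, lies within distance $C\eps$ of $\g$, and has length $L-\eps(L-2\pi)$. By \eqref{slope} with $\xi=\kappa$, we get $\eps(L-2\pi)\le C\eps^2$. Hence $L=2\pi$, and $Q$ is a point.
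\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By Theorem~\ref{thm:D} and Proposition~\ref{prop:plane}, $L(\g(t))\to2\pi$, and $\g(t)$ approaches the unit circle in $C^1$ up to translations.

Every point of a curve in $\K$ lies on the boundary of an inscribed unit disc. If $z_1,z_2$ are the centers of two such discs, the convex hull of the discs has perimeter $2\pi+2|z_1-z_2|\le L$. So the curve lies within distance $\frac12(L-2\pi)$ of a unit circle.

For large $t$ we take this circle as $\sigma$ and apply \eqref{slope} with $g=0$:
\[
 L-2\pi\le C\|V\|\,(L-2\pi)+C(L-2\pi)^2 .
\]
Thus $\|V\|\ge c>0$ at almost all large times with $L>2\pi$. Since $\frac{\mathrm d}{\mathrm dt}L=-\|V\|^2$, the length reaches $2\pi$ in finite time. From then on the curve is a unit circle and $V=0$.
\end{proof}

\appendix
\section{Oscillations in fractional spaces}

We record the facts on $X=W^{2-2/p,p}=B^{2-2/p}_{p,p}$, $3<p<\infty$, which were used in Section~\ref{sec:A}.

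\begin{lemma}\label{lem:besov}
\begin{enumerate}
\item[\rm(i)] We have $\|w\|_X^p\le C\iiint|w[x,y,z]|^p+C\|w\|_p^p$, where the integral extends over the $r_0$-small triples.
\item[\rm(ii)] The estimates \eqref{KN} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I_{\ell,y}$ be the interval of length $\ell$ centered at $y$. By \cite[Thm.~3.5.1]{Tr}, $\|w\|_X^p$ is comparable to
\[
 \|w\|_p^p+\int_0^{r_0}\ell^{-2p}\int\Big(\inf_{l\text{ affine}}\int_{I_{\ell,y}}|w-l|^p\Big)\dd y\dd\ell .
\]
Choose $l$ to interpolate $w$ at a point $x$ in the left third and a point $z$ in the right third of the interval. Then $|w(u)-l(u)|\le\ell^2|w[x,u,z]|$, and the triple has diameter between $\ell/3$ and $\ell$. Averaging over $x$ and $z$ and applying Fubini's theorem gives the claim.

(ii) Let $T_j$ be the Littlewood--Paley pieces of $T$. For $\tau=c2^{-j}$, the symbol of $\g\mapsto w_\tau$ is bounded away from zero on the spectrum of $T_j$. Hence
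\[
 \|T_j\|_p\le C(1+N_\theta)^{1/p}\,2^{-js},\qquad s=1-2(1-\theta)/p .
\]
For $\theta=1$, the embedding $B^1_{p,\infty}\subset C^{1-1/p}$ gives the last estimate in \eqref{KN}. By Bernstein's inequality, the oscillation of $T_j$ at scale $\ell$ has $L^p$-norm at most
\[
 C\min\{2^j\ell,(2^j\ell)^{1/p}\}\,\|T_j\|_p .
\]
For $\theta<1$ we have $1/p<s<1$, and summation over $j$ yields $\|o_\ell\|_p^p\le C(1+N_\theta)\ell^{sp}$. This proves the bound on $K_\theta$ for $\theta>0$. For $\theta=0$ we use instead that $(2^{js}\|T_j\|_p)_j$ is bounded in $\ell^p$, together with Young's inequality for convolutions of sequences.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACN} L.~Almeida, A.~Chambolle, M.~Novaga. Mean curvature flow with obstacles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012).
\bibitem{ACPR} T.~Ashton, J.~Cantarella, M.~Piatek, E.~J.~Rawdon. Knot tightening by constrained gradient descent. \emph{Exp. Math.} 20 (2011).
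\bibitem{B1} S.~Blatt. A note on integral Menger curvature for curves. \emph{Math. Nachr.} 286 (2013).
\bibitem{B2} S.~Blatt. The gradient flow of O'Hara's knot energies. \emph{Math. Ann.} 370 (2018).
\bibitem{BHV} S.~Blatt, C.~Hopper, N.~Vorderobermeier. A minimising movement scheme for the $p$-elastic energy of curves. \emph{J. Evol. Equ.} 22 (2022).
\bibitem{BR} S.~Blatt, Ph.~Reiter. Towards a regularity theory for integral Menger curvature. \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 149--181. arXiv:1308.2499.
\bibitem{BL} L.~Brasco, E.~Lindgren. Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case. \emph{Adv. Math.} 304 (2017).
\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CFKS} J.~Cantarella, J.~H.~G.~Fu, R.~B.~Kusner, J.~M.~Sullivan. Ropelength criticality. \emph{Geom. Topol.} 18 (2014).
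\bibitem{CKS} J.~Cantarella, R.~B.~Kusner, J.~M.~Sullivan. On the minimum ropelength of knots and links. \emph{Invent. Math.} 150 (2002).
\bibitem{CDR} R.~Connelly, E.~D.~Demaine, G.~Rote. Straightening polygonal arcs and convexifying polygonal cycles. \emph{Discrete Comput. Geom.} 30 (2003).
\bibitem{DS} A.~Dohmen, S.~Scholtes. A sharp lower bound for integral Menger curvature. arXiv:2610.15981.
\bibitem{FSSM} N.~Freches, H.~Schumacher, D.~Steenebr\"ugge, H.~von der Mosel. On the Palais--Smale condition in geometric knot theory. arXiv:2505.02719.
\bibitem{GM} O.~Gonzalez, J.~H.~Maddocks. Global curvature, thickness, and the ideal shapes of knots. \emph{Proc. Natl. Acad. Sci. USA} 96 (1999).
\bibitem{GMSM} O.~Gonzalez, J.~H.~Maddocks, F.~Schuricht, H.~von der Mosel. Global curvature and self-contact of nonlinearly elastic curves and rods. \emph{Calc. Var. Partial Differential Equations} 14 (2002).
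\bibitem{Gr} M.~A.~Grayson. The heat equation shrinks embedded plane curves to round points. \emph{J. Differential Geom.} 26 (1987).
\bibitem{He} T.~Hermes. \emph{Analysis of the first variation and a numerical gradient flow for integral Menger curvature}. PhD thesis, RWTH Aachen University.
\bibitem{HP} M.~Hieber, J.~Pr\"uss. Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations. \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{KSSM} J.~Knappmann, H.~Schumacher, D.~Steenebr\"ugge, H.~von der Mosel. A speed preserving Hilbert gradient flow for generalized integral Menger curvature. \emph{Adv. Calc. Var.} 16 (2023). arXiv:2103.10408.
\bibitem{LSDR} R.~A.~Litherland, J.~Simon, O.~Durumeric, E.~Rawdon. Thickness of knots. \emph{Topology Appl.} 91 (1999).
\bibitem{Lu} D.~G.~Luenberger. \emph{Optimization by vector space methods}. Wiley, 1969.
\bibitem{MSM} H.~Matt, D.~Steenebr\"ugge, H.~von der Mosel. Banach gradient flows for various families of knot energies. \emph{J. Evol. Equ.} 23 (2023).
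\bibitem{Pa} J.~Pardon. On the unfolding of simple closed curves. \emph{Trans. Amer. Math. Soc.} 361 (2009).
\bibitem{Pi} P.~Piera\'nski. In search of ideal knots. In \emph{Ideal knots}, World Scientific, 1998.
\bibitem{SM} F.~Schuricht, H.~von der Mosel. Characterization of ideal knots. \emph{Calc. Var. Partial Differential Equations} 19 (2004).
\bibitem{SSM} P.~Strzelecki, M.~Szuma\'nska, H.~von der Mosel. Regularizing and self-avoidance effects of integral Menger curvature. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010), 145--187.
\bibitem{Tr} H.~Triebel. \emph{Theory of function spaces II}. Birkh\"auser, 1992.
\end{thebibliography}

\end{document}
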